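# Optimal Threshold Windows in Adaptive Random Graph Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\mathcal D$-process, a player builds a graph on $n$ vertices by choosing one edge from each of a sequence of independent random edge sets. MacRury and Surya showed that a monotone property which takes about $m$ steps to reach has a sharp threshold if a missing edge can be replaced in $o(\sqrt m)$ steps. We prove that $o(m)$ steps suffice, and that a replacement time of $R$ confines the transition to a window of width $O(\sqrt{mR})$. Both statements are best possible. With no replacement hypothesis, we show that almost every slight relaxation of a monotone property has a sharp threshold.

In the semi-random graph process, we obtain sharp thresholds for all properties needing superlinear time, and for building any graph with $\Omega(n)$ edges and maximum degree at most $\log n/\log\log n$. This answers the question of Ben-Eliezer et al. on $K_r$-factors for every $r$.

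## 1 Introduction

Let $\mathcal D$ be a distribution on non-empty sets of edges of $K_n$. The **$\mathcal D$-process** starts from a multigraph $G_0$ on $[n]$, which is empty by default. At step $t$, the player is offered an independent sample $X_t$ from $\mathcal D$ and forms $G_t$ by adding one edge of $X_t$ to $G_{t-1}$. The player wins on reaching a given monotone increasing property $\mathcal P$, and $T$ denotes the time at which this happens.

For $\theta\in(0,1)$, let $m(\theta)=m_{\mathcal P}(\theta,n)$ be the least $t$ such that some strategy has $\mathbb P[T\le t]\ge\theta$. Put $m^*=m^*_{\mathcal P}:=m(1/2)$. We assume that $m^*$ is finite and that the empty graph is not in $\mathcal P$.

Since $\mathcal P$ has finitely many minimal members, the game is a finite Markov decision process. Optimal strategies therefore exist, and we may allow memory and private randomness without changing any optimal value. By monotonicity, we may also let the player *pass*, that is, add an arbitrary edge and ignore it. Asymptotics refer to $n\to\infty$, we write $a\gg b$ for $a/b\to\infty$, and $\log$ is the natural logarithm.

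**Definition 1 (Sharp threshold).** The property $\mathcal P$ has a **sharp threshold** if, for each fixed $\epsilon>0$, some strategy wins within $(1+\epsilon)m^*$ steps with probability $1-o(1)$, while every strategy wins within $(1-\epsilon)m^*$ steps with probability $o(1)$. Equivalently, $m(\theta_2)/m(\theta_1)\to1$ for all constants $0<\theta_1<\theta_2<1$.

One way to prove sharpness is to find a strategy that matches a lower bound. In the semi-random graph process, Ben-Eliezer, Gishboliner, Hefetz and Krivelevich [4] built any graph of maximum degree $\Delta\gg\log n$ in $(1+o(1))\Delta n/2$ steps. Anastos et al. [2] extended this to all $\Delta\to\infty$. These results give sharp thresholds for nearly regular graphs of growing degree. For bounded degree, the known upper and lower bounds remain far apart, even for triangle factors [10].

MacRury and Surya [8] introduced the $\mathcal D$-process and showed how to prove sharpness without locating the threshold, as Friedgut [7] had done for non-adaptive random graphs. Suppose that, after any one edge is deleted from a member of $\mathcal P$, the player can return to $\mathcal P$ in $R=o(\sqrt{m^*})$ steps with probability $1-o(1/\sqrt{m^*})$. Their main theorem then states that

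$$m(\theta_2)-m(\theta_1)=O_{\theta_1,\theta_2}\big(R\sqrt{m^*}\big).\tag{1}$$

By applying it to approximate versions of the properties, they settled perfect matchings and Hamilton cycles in the semi-random process. They left open the case of $K_r$-factors for $r\ge3$, and asked for tools that work when their hypothesis fails. To our knowledge, (1) is the strongest general result to date.

### 1.1 Main results

**Definition 2 (Replacement time).** Let $\operatorname{dist}(G)$ be the least number of edges whose addition to $G$ gives a member of $\mathcal P$, and put $\mathcal P_k:=\{G:\operatorname{dist}(G)\le k\}$. The **replacement time** $R_k$ is the least number such that, from every $G_0\in\mathcal P_k$, the player can reach $\mathcal P$ in at most $R_k$ expected steps.

**Theorem 1 (Sharp threshold).** *For all $\mathcal D$ and $\mathcal P$, all $0<\theta_1<\theta_2<1$, and every integer $k\ge1$,*

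$$m(\theta_2)-m(\theta_1)\le\frac1{1-\theta_2}\left(\frac{m(\theta_1)}k+R_k\log_2\frac2{\theta_1}\right).\tag{2}$$

*In particular,*

$$m(\theta_2)-m(\theta_1)=O_{\theta_1,\theta_2}\big(\sqrt{R_1m^*}\big),\tag{3}$$

*and $\mathcal P$ has a sharp threshold whenever $R_1=o(m^*)$.*

Under the hypothesis of [8], repeating the replacement until it succeeds gives $R_1=O(R)$. So (3) improves the factor $R$ in (1) to $\sqrt R$, and extends the admissible replacement times from $o(\sqrt{m^*})$ to $o(m^*)$. Neither can be improved further (Section 3.2). The bound (2) is stronger than (3) when many edges can be replaced in parallel.

Our second theorem makes no assumption on replacement times.

**Theorem 2 (Arbitrary properties).** *The following hold for all $\mathcal D$ and $\mathcal P$.*

1. *If $m_{\mathcal P_k}(\theta)=(1-o(1))m_{\mathcal P}(\theta)$ for all constants $k$ and $\theta$, then $\mathcal P$ has a sharp threshold.*
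2. *Let $L=L(n)$ be an integer such that the empty graph is not in $\mathcal P_L$ and*
$$L\gg1+\log\big(m^*_{\mathcal P}/m^*_{\mathcal P_L}\big).$$
*Then there are sets $B_n$ of size $o(L)$ such that $\mathcal P_{k(n)}$ has a sharp threshold for every sequence $k(n)\in\{0,\dots,L\}\setminus B_n$.*

By the first part, sharpness can fail only if a bounded number of edges accounts for a constant fraction of the time. In the second part, $L\gg1+\log m^*$ always satisfies the growth condition, and this logarithm is necessary.

Both theorems come from a single boosting lemma. The player uses a few spare steps to reject unhelpful offers, and thereby imitates a given strategy *conditioned on winning*. If that strategy wins in $m$ steps with constant probability, then with $\epsilon m$ spare steps the imitation misses only $O(1/\epsilon)$ edges on average.

We take from [8] the use of conditional win probabilities, and the idea of imagining an offer and replacing its edge later. Coupling a product measure with a conditioned one, coordinate by coordinate, goes back to Marton [9], and our exponential moment bound is in the style of Talagrand [11]. Etesami, Mahloujifar and Mahmoody [6] force an event of constant probability online by overwriting $O(\sqrt m)$ of $m$ samples. Rejection is what lets us replace this $\sqrt m$ by a constant. For increasing Markov processes without a player, the scale in (3) appears in a variance inequality of Aldous [1].

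### 1.2 Application: The Semi-Random Graph Process

In the **semi-random graph process** [5], each step offers a uniformly random vertex, called a *square*, which the player joins to any other vertex. This is the $\mathcal D$-process in which $\mathcal D$ is uniform on spanning stars.

Call $\mathcal P$ **$\Delta$-bounded** if it is invariant under relabelling the vertices, and every member contains a simple graph $H\in\mathcal P$ of maximum degree at most $\Delta$. Containing a copy of a given graph of maximum degree $\Delta$ is one example.

**Theorem 3.** *In the semi-random graph process, $\mathcal P$ has a sharp threshold in each of the following cases.*

1. *$m^*\gg n$.*
2. *$\mathcal P$ is $\Delta$-bounded with $\Delta\le\log n/\log\log n$, and $m^*=\Omega(n)$.*
3. *$\mathcal P$ is $\Delta$-bounded for a constant $\Delta$, and $m^*\gg n^{1-1/\Delta}$.*

Cases 1 and 3 are best possible. The time needed to obtain one specified edge is geometric with mean $n/2$. For $\Delta\ge2$, containing $K_{\Delta+1}$ has $m^*=\Theta(n^{1-1/\Delta})$ and no sharp threshold [3, 5, 8].

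A graph cannot be built in fewer steps than it has edges. Cases 1 and 2, applied along subsequences, therefore cover every spanning regular graph of positive degree. They also cover $K_r$-factors for every $2\le r=r(n)\le n$, where an $F$-factor means $\lfloor n/|V(F)|\rfloor$ disjoint copies of $F$. This answers the question from [4] restated as Question 1 in [8]. The case $r=2$ is due to [8], and growing $r$ dividing $n$ is covered by [2]. The fixed values $r\ge3$ are new.

For constant $\Delta$, we can say more.

**Theorem 4.** *Let $\mathcal P$ be $\Delta$-bounded for a constant $\Delta$. The following hold in the semi-random graph process.*

1. *‘Narrow window’: $m(\theta_2)-m(\theta_1)=O\big(n^{1-1/(2\Delta+1)}\big)$ for all constants $0<\theta_1<\theta_2<1$.*
2. *‘Exponential decay’: For each $\delta>0$ there is $c>0$ such that, for large $n$, every strategy has $\mathbb P[T\le m^*-\delta n]\le2^{-cn}$.*
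3. *‘Limiting constant’: Suppose $\mathcal P$ is the property of containing an $F$-factor, for a fixed graph $F$ with at least one edge, or of containing a fixed power of a Hamilton cycle. Then $m^*=(C_{\mathcal P}+o(1))n$ for a constant $C_{\mathcal P}>0$.*

For instance, triangle factors have a sharp threshold at $Cn$ for some constant $C$. The strategy of Parczyk and Schinzel [10] shows that $C\le2.929329$.

Section 2 contains the boosting lemma and the proof of Theorem 1. Section 3 proves Theorem 2 and gives the extremal examples. Section 4 treats the semi-random process, and Section 5 describes what remains open.

## 2 Proving Theorem 1

We begin with two elementary bounds. Restarting an optimal strategy every $m^*$ steps gives

$$m(\theta)\le\left\lceil\log_2\frac1{1-\theta}\right\rceil m^*\qquad\text{and}\qquad R_k\le2m^*.\tag{4}$$

Next, suppose that $G+F+F'\in\mathcal P$, where $|F|\le k$ and $|F'|\le\ell$. By playing as though $F'$ were present, the player moves from $G$ into $\mathcal P_\ell$ in at most $R_k$ expected steps. Hence $R_{k+\ell}\le R_k+R_\ell$. As $R_k$ is non-decreasing in $k$,

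$$R_j\le\lceil j/k\rceil R_k\qquad(j\ge0,\ k\ge1).\tag{5}$$

The main step is the following lemma.

**Lemma 5 (Boost).** *Suppose some strategy wins within $m$ steps with probability at least $\theta>0$, and let $0<\epsilon\le1$. Then there are a strategy and a stopping time $\tau\ge m$ such that*

$$\mathbb E\tau=(1+\epsilon)m\qquad\text{and}\qquad\mathbb E\big[(1+\epsilon)^{\operatorname{dist}(G_\tau)/2}\big]\le\theta^{-1/2}.$$

*In particular, $\mathbb E\operatorname{dist}(G_\tau)\le\epsilon^{-1}\log_2(1/\theta)$.*

We first deduce the theorem from it.

*Proof of Theorem 1.* Let $m,\theta,\epsilon$ be as in Lemma 5. Follow its strategy until time $\tau$, and then reach $\mathcal P$ in the least possible expected time. By (5), the conditional expected length of the second phase is at most $(1+\operatorname{dist}(G_\tau)/k)R_k$.

The total length of the two phases, minus $m$, is non-negative. Applying Markov's inequality to it gives, for every $\theta'\in(0,1)$,

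$$m(\theta')\le m+\frac1{1-\theta'}\left(\epsilon m+\Big(1+\frac{\log_2(1/\theta)}{\epsilon k}\Big)R_k\right).\tag{6}$$

Taking $m=m(\theta_1)$, $\theta=\theta_1$, $\theta'=\theta_2$ and $\epsilon=1/k$ proves (2).

Now take $k=\lceil\sqrt{m^*/R_1}\rceil$. By (4), we have $m(\theta_1)=O_{\theta_1}(m^*)$ and $1\le R_1\le2m^*$. By (5), we have $R_k\le kR_1$. Both terms in (2) are therefore $O_{\theta_1,\theta_2}(\sqrt{R_1m^*})$, which proves (3). This is $o(m^*)$ when $R_1=o(m^*)$. ∎

### 2.1 Proving Lemma 5

Fix a deterministic strategy $\mathcal S$ that wins within $m$ steps with probability at least $\theta$. For a sequence $z$ of at most $m$ sets in the support of $\mathcal D$, let $f(z)$ be the probability that $\mathcal S$ wins within $m$ steps, given that its first offers are $z$. Then $f(\varnothing)\ge\theta$, and $f$ takes values in $\{0,1\}$ on sequences of length $m$. For shorter sequences,

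$$f(z)=\sum_x\mathcal D(x)f(z,x).\tag{7}$$

The new strategy feeds $\mathcal S$ a simulated sequence $Z_1,\dots,Z_m$ on which it wins. Some terms of this sequence are real offers, and the others are imagined. We first define the simulation, and then bound the number of imagined terms.

#### 2.1.1 Defining `RejectionBoost`

The strategy has $m$ phases, and phase $j$ produces $Z_j$. Suppose that $z=(Z_1,\dots,Z_{j-1})$ has been produced and that $f(z)>0$. Put

$$r(x):=\frac{f(z,x)}{f(z)},\qquad a(x):=\min\{r(x),1+\epsilon\},\qquad b(x):=r(x)-a(x),$$

and let $q:=\sum_x\mathcal D(x)b(x)$. By (7), we have $\sum_x\mathcal D(x)r(x)=1$, and so $\sum_x\mathcal D(x)a(x)=1-q$.

> **Phase $j$ of `RejectionBoost`.** On receiving an offer $X$:
>
> 1. *Accept* with probability $a(X)/(1+\epsilon)$. In this case, set $Z_j:=X$, add the edge that $\mathcal S$ chooses when given $(z,Z_j)$, and end the phase.
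> 2. If $X$ is not accepted, pass. Then, with probability $q/(q+\epsilon)$, *imagine* an offer: draw $Z_j$ from the distribution $\mathcal D(x)b(x)/q$ and end the phase.
> 3. Otherwise *wait*, and repeat with the next offer.

An offer fails to be accepted with probability $1-\frac{1-q}{1+\epsilon}=\frac{q+\epsilon}{1+\epsilon}$. Hence, conditional on all earlier steps, each step of the phase satisfies

$$\mathbb P[\text{accept }x]=\frac{\mathcal D(x)a(x)}{1+\epsilon},\qquad\mathbb P[\text{imagine }x]=\frac{\mathcal D(x)b(x)}{1+\epsilon},\qquad\mathbb P[\text{wait}]=\frac\epsilon{1+\epsilon}.$$

The length of the phase is therefore geometric with mean $1+\epsilon$. Writing $\mathcal F_{j-1}$ for the history before phase $j$, we also obtain

$$\begin{aligned}\mathbb P[Z_j=x\text{ and is accepted}\mid\mathcal F_{j-1}]&=\mathcal D(x)a(x),\\ \mathbb P[Z_j=x\text{ and is imagined}\mid\mathcal F_{j-1}]&=\mathcal D(x)b(x).\end{aligned}\tag{8}$$

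In particular, $r(Z_j)>0$ almost surely. Thus $f(Z_1,\dots,Z_j)>0$, and the next phase is well defined.

#### 2.1.2 Bounding the Number of Imagined Offers

Let $K_j$ count the imagined terms among $Z_1,\dots,Z_j$, and put $\beta:=\sqrt{1+\epsilon}$.

**Lemma 6.** *The sequence $N_j:=\beta^{K_j}f(Z_1,\dots,Z_j)^{-1/2}$, for $0\le j\le m$, is a supermartingale with respect to $(\mathcal F_j)$.*

*Proof.* We claim that, whenever $r(x)>0$,

$$\frac{a(x)+\beta b(x)}{\sqrt{r(x)}}\le\frac{1+r(x)}2.\tag{9}$$

Write $y=\sqrt{r(x)}$. If $y\le\beta$, then $b(x)=0$ and (9) reads $y\le(1+y^2)/2$, which holds. If $y>\beta$, the left side of (9) equals

$$y+(\beta-1)\frac{y^2-\beta^2}y\le y+2(\beta-1)(y-\beta)\le y+\frac{(y-1)^2}2=\frac{1+y^2}2.$$

Here we used $y+\beta\le2y$, and then $4uv\le(u+v)^2$ with $u=\beta-1$ and $v=y-\beta$. This proves (9).

Combining (8) and (9),

$$\mathbb E\left[\frac{N_j}{N_{j-1}}\,\Big|\,\mathcal F_{j-1}\right]=\sum_{x:\,r(x)>0}\mathcal D(x)\frac{a(x)+\beta b(x)}{\sqrt{r(x)}}\le\sum_x\mathcal D(x)\frac{1+r(x)}2=1.\qquad∎$$

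#### 2.1.3 Completing the Proof

*Proof of Lemma 5.* Let $\tau$ be the time at which phase $m$ ends. Then $\tau\ge m$ and $\mathbb E\tau=(1+\epsilon)m$.

Since $f(Z_1,\dots,Z_m)$ is positive, it equals $1$. So the graph that $\mathcal S$ builds from $Z_1,\dots,Z_m$ lies in $\mathcal P$. The player has added all of its edges except those coming from imagined offers, and hence $\operatorname{dist}(G_\tau)\le K_m$. By Lemma 6,

$$\mathbb E\beta^{\operatorname{dist}(G_\tau)}\le\mathbb EN_m\le N_0\le\theta^{-1/2}.$$

Jensen's inequality now gives $\log_2(1+\epsilon)\,\mathbb E\operatorname{dist}(G_\tau)\le\log_2(1/\theta)$. The last assertion follows because $\log_2(1+\epsilon)\ge\epsilon$ on $[0,1]$. ∎

## 3 On Arbitrary Monotone Properties

### 3.1 Proving Theorem 2

Lemma 5 compares a low quantile for $\mathcal P_k$ with a high quantile for a slightly weaker property. Summing this comparison over $k$ gives a telescoping bound on the widths of the windows.

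*Proof of Theorem 2.* Write $m_k(\theta):=m_{\mathcal P_k}(\theta)$. Let $0<\eta\le1/2$ and $\ell:=\lceil4\eta^{-4}\rceil$. Apply Lemma 5 to $\mathcal P_k$ with $m=m_k(\eta)$, $\theta=\eta$ and $\epsilon=\eta^2/2$.

Markov's inequality, applied to $\tau-m$, gives $\mathbb P[\tau>(1+\eta)m]\le\eta/2$. The distance from $G_\tau$ to $\mathcal P_k$ has mean at most $2\eta^{-3}$, so it exceeds $\ell$ with probability at most $\eta/2$. Therefore

$$m_{k+\ell}(1-\eta)\le(1+\eta)\,m_k(\eta).\tag{10}$$

For the first part, take $k=0$ and $\eta$ constant. The hypothesis and (10) give $m_0(1-\eta)\le(1+\eta+o(1))m_0(\eta)$. Since $\eta$ can be arbitrarily small, the threshold is sharp.

For the second part, put

$$\Lambda:=1+\log\big(m^*_{\mathcal P}/m^*_{\mathcal P_L}\big),\qquad\eta:=(\Lambda/L)^{1/6}=o(1).$$

Then $\ell\le5\eta^{-4}\le5\eta^2L$. Define

$$u_k:=\log m_k(1-\eta),\qquad\rho_k:=\log\frac{m_k(1-\eta)}{m_k(\eta)}\ge0.$$

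The sequence $(u_k)$ is non-increasing, and (4) gives

$$u_0-u_L\le\log\lceil\log_2(1/\eta)\rceil+\Lambda-1\le\Lambda/\eta.$$

By (10), we have $\rho_k\le\eta+u_k-u_{k+\ell}$. When we sum this over $k$, each difference $u_i-u_{i+1}$ is counted at most $\ell$ times. Hence

$$\sum_{k=0}^{L-\ell}\rho_k\le\eta L+\ell(u_0-u_L)\le\eta L+5\eta^{-5}\Lambda=6\eta L.$$

Let $B_n$ consist of those $k\le L$ for which $k>L-\ell$ or $\rho_k>\sqrt\eta$. Then $|B_n|\le\ell+6\sqrt\eta\,L=o(L)$. Every other $k\le L$ satisfies $m_k(1-\eta)\le e^{\sqrt\eta}m_k(\eta)$. As $\eta\to0$, this proves sharpness. ∎

### 3.2 The Bounds Are Best Possible

In both examples below, $\mathcal D$ is supported on single edges. Any probability not otherwise assigned goes to one further edge that is irrelevant to $\mathcal P$.

**Theorem 1.** Let $p\le1/2$. Fix $2\ell$ edges, each offered with probability $p/(2\ell)$, and let $\mathcal P$ be the property of containing at least $\ell$ distinct edges among them. Then $T$ is a sum of $\ell$ independent geometric variables with parameters in $[p/2,p]$. Thus $R_1=\Theta(1/p)$, $m^*=\Theta(\ell/p)$ and $\operatorname{Var}T=\Theta(\ell/p^2)$, with absolute constants.

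If $\ell\to\infty$, Lyapunov's central limit theorem gives

$$m(\theta_2)-m(\theta_1)=\Theta_{\theta_1,\theta_2}\big(\sqrt\ell/p\big)=\Theta_{\theta_1,\theta_2}\big(\sqrt{R_1m^*}\big),$$

so (3) is attained.

If $\ell$ is fixed and $p\to0$, then $pT$ converges in distribution to a sum of exponential variables, and there is no sharp threshold. Here $R_1/m^*=\Theta(1/\ell)$. So the hypothesis $R_1=o(m^*)$ cannot be weakened to $R_1\le cm^*$ for any constant $c>0$.

**Theorem 2.** Let $N\to\infty$. Offer the edge $e_i$ with probability $2^{-i}$ for $1\le i\le N$, and let $\mathcal P$ require all $N$ of these edges. Then $\log m^*=\Theta(N)$.

Take $k\le N/2$ and any constant $c>0$, and consider step $\lceil c2^{N-k}\rceil$. The probability that $e_1,\dots,e_{N-k}$ are all present tends to $\prod_{j\ge0}(1-e^{-c2^j})>0$, and on this event $\mathcal P_k$ holds. The probability that $e_{N-k},\dots,e_N$ are all absent is at least $e^{-2c}-o(1)$, and on this event $\mathcal P_k$ fails. Hence no $\mathcal P_k$ with $k\le N/2$ has a sharp threshold, and $L=\Theta(\log m^*)$ does not suffice.

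## 4 Proving Theorems 3 and 4

From now on, we work in the semi-random graph process. For $x>0$, put

$$p(x):=e\left(\frac{8\Delta^2\,\Delta!\,x}{n}\right)^{1/(2\Delta)}.$$

**Lemma 7 (Replacement).** *Let $\mathcal P$ be $\Delta$-bounded.*

1. *If $p(1)\le1$, then $R_1\le2np(1)$.*
2. *If $\Delta$ is constant, then $m^*=O_\Delta(n)$. Moreover, there is $A=A(\Delta)$ such that $R_k\le An(k/n)^{1/(2\Delta)}$ for all $k$ and all large $n$.*

We prove this in Section 4.3, after deducing the two theorems. Throughout, a **round of intensity $p$** consists of a Poisson number of steps with mean $pn$. In such a round, the numbers of squares on the different vertices are independent Poisson variables with mean $p$.

### 4.1 Existence of Sharp Thresholds

*Proof of Theorem 3.* **Case 1.** A missing edge can be added as soon as one of its ends is offered. Thus $R_1\le n/2=o(m^*)$, and Theorem 1 applies.

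**Case 2.** We may take $\Delta=\lfloor\log n/\log\log n\rfloor$. Then $n^{1/\Delta}\ge\log n$. Since $\Delta!\le\Delta^\Delta$,

$$p(1)=O\big(\sqrt{\Delta/\log n}\big)=O\big((\log\log n)^{-1/2}\big).$$

Lemma 7 gives $R_1=o(n)=o(m^*)$, and Theorem 1 applies again.

**Case 3.** By passing to subsequences, we may assume that $m^*\ge n/\log n$ for all $n$, or that $m^*<n/\log n$ for all $n$. In the first situation, Lemma 7 gives $R_1=O(n^{1-1/(2\Delta)})=o(m^*)$.

In the second situation, let $\mathcal Q$ be the property of containing a simple graph $H\in\mathcal P$ with maximum degree at most $\Delta$ and at most $n/4$ edges. The properties $\mathcal P$ and $\mathcal Q$ agree during the first $n/4$ steps. By (4), we have $m_{\mathcal P}(\theta)=m_{\mathcal Q}(\theta)$ for each fixed $\theta$ and large $n$. It therefore suffices to show that $\mathcal Q$ has $R_1=O(n^{1-1/\Delta})$.

Suppose the player has all of such a graph $H$ except for an edge $uv$. At least $n/2$ vertices are isolated in $H$. Play a round of intensity $p=(2e\Delta!/n)^{1/\Delta}$, using the squares on each of these vertices to join it to the members of $N_H(u)$ in turn.

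For large $n$ we have $p\le1$, so each such vertex receives at least $\Delta$ squares with probability at least $e^{-1}p^\Delta/\Delta!=2/n$. With probability at least $1-1/e$, one of them does. That vertex can then take the place of $u$, completing a copy of $H$. Repeating until this happens takes $O(pn)=O(n^{1-1/\Delta})$ expected steps. ∎

### 4.2 Windows, Tails and Limiting Constants

*Proof of Theorem 4.* **Part 1.** Apply (2) with $k=\lceil n^{1/(2\Delta+1)}\rceil$. By (4) and Lemma 7, both $m(\theta_1)/k$ and $R_k$ are $O(n^{1-1/(2\Delta+1)})$.

**Part 2.** Let $\epsilon>0$ be a small constant, and put $c=\epsilon^2$. Suppose a strategy wins within $m\le m^*-\delta n$ steps with probability at least $2^{-cn}$. Apply (6) with $\theta=2^{-cn}$, $\theta'=1/2$ and $k=\lceil\epsilon n\rceil$. Together with Lemma 7, this gives

$$\delta n\le m^*-m\le2\epsilon m+4R_k=O_\Delta\big(\epsilon^{1/(2\Delta)}n\big).$$

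This is false when $\epsilon$ is small enough in terms of $\delta$ and $\Delta$.

**Part 3.** As in [8], we play separate games on disjoint sets of vertices. Lemma 7 lets us use sets of constant size and repair all the failed games together.

Let $H_n$ be the target graph on $n$ vertices. For fixed large $k$ and large $n$, the graph on $[n]$ formed by $\lfloor n/k\rfloor$ disjoint copies of $H_k$ contains all but $O(n/k+k)$ edges of some copy of $H_n$. For $F$-factors, this holds because only $O(n/k+k)$ copies of $F$ are lost to rounding. For powers of cycles, cut the cycle into arcs of $k$ vertices and one shorter arc. Each full arc induces a subgraph of a copy of $H_k$, and each cut loses $O(1)$ edges.

Let $C:=\liminf m^*(n)/n$. This is finite by Lemma 7, and positive because $H_n$ has $\Omega(n)$ edges. Fix $\gamma\in(0,1/2)$. Choose $k$ with $m^*(k)\le(C+\gamma)k$, large enough that the following hold:

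- $m(1-\gamma,k)\le(C+2\gamma)k$, which is possible by Part 1.
- A Poisson variable with mean $(C+3\gamma)k$ is at least $(C+2\gamma)k$ with probability at least $1-\gamma$.
- The loss $O(n/k+k)$ above is at most $\gamma n$ for all large $n$.

Choose $\lfloor n/k\rfloor$ disjoint blocks of $k$ vertices, and play a round of intensity $C+3\gamma$. The squares landing in a block are independent and uniform on that block. Use them to follow a strategy attaining $m(1-\gamma,k)$ there. Each block fails to contain $H_k$ with probability at most $2\gamma$, so the resulting graph $G$ satisfies

$$\mathbb E\operatorname{dist}(G)\le\gamma n+2\gamma\cdot\frac nk\cdot\frac{\Delta k}2=(\Delta+1)\gamma n.$$

By Lemma 7 and Jensen's inequality, the player can finish in at most $An((\Delta+1)\gamma)^{1/(2\Delta)}$ further expected steps. With probability at least $2/3$, at most three times this number is needed. The initial round lasts at most $(C+4\gamma)n$ steps with probability $1-o(1)$. Hence

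$$\limsup_{n\to\infty}\frac{m^*(n)}n\le C+4\gamma+3A\big((\Delta+1)\gamma\big)^{1/(2\Delta)}.$$

Letting $\gamma\to0$ completes the proof. ∎

### 4.3 Proving Lemma 7

We use the vertex-swapping method of [4], which also underlies [2]. An edge of a graph $H$ on $[n]$ is *missing* if it is absent from the player's graph.

**Lemma 8 (Swap).** *Let $H$ be a simple graph on $[n]$ of maximum degree at most $\Delta$. Let $U$ be an independent set in $H$ consisting of $s\ge1$ vertices, each incident to a missing edge. Suppose $p(s)\le1$. Then, in one round of intensity $p(s)$, the player can replace $H$ by an isomorphic copy so that the number of missing edges does not increase, and decreases by at least $s/2$ in expectation.*

*Proof.* Write $p=p(s)$. Since $p\le1$, we have $8\Delta^2s\le n$. Thus at least $n/2$ vertices lie outside $U\cup N_H(U)$. From these, greedily choose a set $W$ whose members are at pairwise distance at least $3$ in $H$.

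Each choice excludes at most $\Delta^2+1\le2\Delta^2$ vertices, so $|W|\ge n/(4\Delta^2)$. We can therefore find disjoint sets $W_u\subseteq W$, one for each $u\in U$, with $|W_u|\ge n/(8\Delta^2s)$.

During the round, play as follows for each $u\in U$ and $w\in W_u$:

- Use the squares on $w$ to join $w$ to the members of $N_H(u)$ in turn.
- Use a square on $x\in N_H(w)$ to join $x$ to $u$.

The closed neighbourhoods of the members of $W$ are disjoint, so these instructions do not conflict. They create no loops, because $w\notin N_H(u)$.

Call $w$ *ready* if it receives at least $\Delta$ squares and each of its neighbours in $H$ receives at least one. These events are independent for different $w$, and each has probability at least

$$\frac{e^{-p}p^\Delta}{\Delta!}\,(pe^{-p})^\Delta\ge\frac{(p/e)^{2\Delta}}{\Delta!}=\frac{8\Delta^2s}n.$$

So each $W_u$ contains a ready vertex with probability at least $1-1/e>1/2$. Whenever it does, choose one such vertex $w$ and exchange the labels of $u$ and $w$ in $H$.

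The set $U\cup W$ is independent in $H$, so each edge has at most one end moved. The image of every edge with a moved end was built during the round, and all other edges are unchanged. Each exchanged $u$ thus removes at least one missing edge. These edges are distinct for different $u$, since $U$ is independent. ∎

*Proof of Lemma 7.* If $G\in\mathcal P_k$, then some simple graph $H\in\mathcal P$ of maximum degree at most $\Delta$ has at most $k$ missing edges. Every isomorphic copy of $H$ also lies in $\mathcal P$.

For the first part, apply Lemma 8 with $s=1$ until no edge is missing. Each round succeeds with probability at least $1/2$ and has expected length $np(1)$. Hence $R_1\le2np(1)$.

For the second part, let $x\ge1$ satisfy $p(x)\le1$, and suppose the number $j$ of missing edges lies in $(x/2,x]$. These edges cover at least $2j/\Delta$ vertices. Among those vertices there is an independent set of $H$ whose size $s$ satisfies

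$$j\ge s\ge\frac{2j}{\Delta(\Delta+1)}\ge\frac x{2\Delta^2}.$$

Lemma 8 then gives a round of expected length at most $np(x)$ that reduces $j$ by at least $x/(4\Delta^2)$ in expectation. The total reduction cannot exceed $x$. So the expected number of rounds needed to reach $j\le x/2$ is at most $4\Delta^2$.

Applying this with $x=k,k/2,k/4,\dots$ shows that, whenever $p(k)\le1$,

$$R_k\le4\Delta^2n\sum_{i\ge0}p(k/2^i)=O_\Delta\big(n(k/n)^{1/(2\Delta)}\big).$$

This covers all $k\le k_0$, for some $k_0=\Theta_\Delta(n)$. Every graph is at distance at most $\Delta n/2$ from $\mathcal P$, so (5) gives $R_k\le\lceil\Delta n/(2k_0)\rceil R_{k_0}=O_\Delta(n)$ for all $k$. This proves the required bound for $k>k_0$. Applied to the empty graph, together with Markov's inequality, it also gives $m^*=O_\Delta(n)$. ∎

## 5 Conclusion

Theorem 1 determines, up to a constant factor, the best window that follows from the time needed to replace one edge. In the semi-random process it settles all superlinear thresholds, but our result for linear thresholds still requires a bound on the degrees.

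**Question 1.** Let $H_n$ be any graph on $n$ vertices with no isolated vertices. Does containing $H_n$ have a sharp threshold in the semi-random graph process?

By Theorem 3, a counterexample would have $m^*=\Theta(n)$ and maximum degree greater than $\log n/\log\log n$ along a subsequence. Theorem 2 comes close in this remaining case. However slowly $L\to\infty$, containing all but $k$ edges of a copy of $H_n$ has a sharp threshold for almost every $k\le L$.

Our arguments do not identify the constants $C_{\mathcal P}$. We also do not know whether the exponent in Theorem 4 is optimal. For perfect matchings, it gives a window of width $O(n^{2/3})$.

**Question 2.** Does the window for perfect matchings have width $n^{1/2+o(1)}$?
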